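\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rto}{\rightarrow}

\begin{document}

\title{A short proof that the $D$-basis is ordered direct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $D$-basis of a finite reduced closure system computes every closure in one pass, as long as its binary implications are read first. We prove this theorem of Adaricheva, Nation and Rand from the definitions, by one minimization and one exchange. An element whose closure has $k$ members gets weight $k!$, and a lightest available premise then belongs to the $D$-basis, because $(k-1)\cdot(k-1)!<k!$. We also deduce the companion theorem on the $E$-basis of a system without $D$-cycles.
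\end{abstract}

\maketitle

\section{Introduction}

In K.~Adaricheva, J.~B.~Nation and R.~Rand \cite{ANR}, the minimal join covers of lattice theory \cite{FJN} are turned into a set of implications called the $D$-\emph{basis}. It is part of the canonical direct unit basis surveyed in \cite{BM}, and it can be exponentially smaller, see \cite{ANV}. The main result of \cite{ANR}, Theorem~13, says that it is \emph{ordered direct}: a single pass through it, starting with the binary implications, produces the closure of any set. The purpose of this note is to give a simpler proof.

The work lies in finding a minimal cover among the elements that the binary implications produce. In \cite{ANR} this takes four lemmas and two successive minimizations, first among equivalence classes of covers and then inside a class. We minimize one integer instead, namely
\[
w(Y)=\sum_{y\in Y}|\phi(y)|!\,,
\]
and the set that attains the minimum is itself the required cover. No quotient, order ideal or auxiliary basis is needed.

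Two ideas are borrowed. Replacing a member of a cover by the elements strictly below it is a known test of minimality: see \cite[p.~230]{FJN}, as restated in \cite[Lemma~1]{ANV}, and also \cite[section~5]{AN17}. That one cannot forever trade an element for several smaller ones is the principle of the multiset ordering of N.~Dershowitz and Z.~Manna \cite{DM}, of which $w$ is a numerical instance. Our contribution is to combine these into a proof of the theorem. None of the cited results is assumed.

Section \ref{prelim} collects the definitions. The existence of minimal covers is shown in section \ref{DB}, and the theorem follows in section \ref{ODB}. In section \ref{compare} we compare the argument with earlier ones. Section \ref{EB} proves the other theorem of \cite{ANR}, which concerns the $E$-basis.

\section{Closure operators and implications}\label{prelim}

Throughout, $\langle S,\phi\rangle$ is a \emph{closure system} on a finite set $S$, so that $\phi\colon 2^S\to 2^S$ is increasing, isotone and idempotent. In particular, $A\subseteq\phi(B)$ implies $\phi(A)\subseteq\phi(B)$. We drop braces where convenient, writing $\phi(y)$, $Y\setminus y$, or $14$ for $\{1,4\}$. The system is \emph{reduced} if distinct elements have distinct closures. We do not require $\phi(\emptyset)=\emptyset$.

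An \emph{implication} $A\rto B$, with $A,B\subseteq S$, is \emph{valid} if $B\subseteq\phi(A)$. A set $X$ \emph{respects} it if $A\not\subseteq X$ or $B\subseteq X$. A set of implications is a \emph{basis} of $\langle S,\phi\rangle$ if the sets respecting all its members are exactly the $\phi$-closed sets. Its \emph{aggregated form} results from merging the implications that share a premise.

Let $\Sigma$ be a linearly ordered set of valid implications. Start with $X$ as the current set and read $\Sigma$ once, in order. On reading $A\rto B$, add $B$ to the current set if that set contains $A$. The final set is denoted by $\rho_\Sigma(X)$.

\begin{df}
$\Sigma$ is an \emph{ordered direct basis} of $\langle S,\phi\rangle$ if $\rho_\Sigma(X)=\phi(X)$ for every $X\subseteq S$.
\end{df}

Such a $\Sigma$ is indeed a basis: closed sets respect valid implications, and a set respecting $\Sigma$ is fixed by $\rho_\Sigma=\phi$. Since valid implications never lead out of $\phi(X)$, only the inclusion $\phi(X)\subseteq\rho_\Sigma(X)$ ever needs proof.

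\section{The $D$-basis}\label{DB}

The following notions are those of \cite{ANR}. For $Y,Z\subseteq S$, the notation $Z\ll Y$ means that each $z\in Z$ lies in $\phi(u)$ for some $u\in Y$. A set $Y$ is a \emph{cover} of $b$ if $b\in\phi(Y)$, while $b\notin\phi(y)$ for all $y\in Y$. Thus a cover is never a singleton. A cover $Y$ of $b$ is \emph{minimal} if it is contained in every cover $Z$ of $b$ with $Z\ll Y$.

\begin{df}
The $D$-\emph{basis} $\Sigma_D$ of a reduced closure system consists of
\begin{itemize}
\item[(1)] the \emph{binary part}: all $y\rto b$ with $b\in\phi(y)\setminus y$;
\item[(2)] all $Y\rto b$ with $Y$ a minimal cover of $b$.
\end{itemize}
\end{df}

All these implications are valid. We need just one fact about them.

\begin{lem}\label{light}
In a reduced closure system, let $X\subseteq S$ and $T=\bigcup_{x\in X}\phi(x)$. Then every $b\in\phi(X)\setminus T$ has a minimal cover contained in $T$.
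\end{lem}

\begin{proof}
Among the sets $Y\subseteq T$ with $b\in\phi(Y)$, of which $X$ is one, choose $Y$ of least weight $w(Y)=\sum_{y\in Y}|\phi(y)|!$. It is a cover of $b$, since $\phi(y)\subseteq T$ for all $y\in T$.

Suppose that some cover $Z\ll Y$ of $b$ omits an element $y\in Y$, and put
\[
Y'=(Y\setminus y)\cup(\phi(y)\setminus y)\subseteq T.
\]
Each $z\in Z$ lies in $\phi(Y\setminus y)$ or in $\phi(y)\setminus y$, so $b\in\phi(Z)\subseteq\phi(Y')$. Let $k=|\phi(y)|$. As the system is reduced, each of the $k-1$ elements of $\phi(y)\setminus y$ has its closure properly contained in $\phi(y)$. Hence
\[
w(Y')\leq w(Y)-k!+(k-1)\cdot(k-1)!<w(Y),
\]
contrary to the choice of $Y$.
\end{proof}

\section{The $D$-basis as an ordered direct basis}\label{ODB}

\begin{thm}[{\cite[Theorem 13]{ANR}}]\label{main}
The $D$-basis of a finite reduced closure system is an ordered direct basis under every linear ordering in which the binary part comes first.
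\end{thm}

\begin{proof}
Let $X\subseteq S$. After the binary part has been read, the current set contains $T=\bigcup_{x\in X}\phi(x)$. For each $b\in\phi(X)\setminus T$, Lemma \ref{light} gives a later implication $Y\rto b$ with $Y\subseteq T$, and this implication adds $b$.
\end{proof}

\begin{cor}
$\Sigma_D$ is a basis of $\langle S,\phi\rangle$, and its aggregated form is also ordered direct whenever the one-element premises come first.
\end{cor}

The first statement was explained in section \ref{prelim}. For the second, the proof above applies unchanged, since it depends only on the positions of the premises.

\begin{exm}
Take the system of \cite[Example 10]{ANR} on $S=12345$, whose closed sets are $\emptyset,1,2,3,4,12,13,45,234$ and $S$. The element $5$ has weight $2$, and the others have weight $1$. For $X=15$ and $b=2$ we get $T=145$. The subsets of $T$ with $2$ in their closure are $14$, $15$ and $145$, of weights $2$, $3$ and $4$. So $14\rto 2$ is in $\Sigma_D$. The cover $15$ has equally few elements but is not minimal, and the exchange at $y=5$ turns it into $14$.
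\end{exm}

The assumption that the system is reduced was used only in the weight estimate. It cannot be dropped.

\begin{exm}
Let the system on $S=1234$ be given by $1\rto 2$, $2\rto 1$ and $13\rto 4$. The covers of $4$ are $13$, $23$ and $123$, and $Z\ll Y$ holds for any two of them. None is contained in both of the others, so $4$ has no minimal cover.
\end{exm}

\section{Comparison with earlier proofs}\label{compare}

The passage from Lemma \ref{light} to Theorem \ref{main} is essentially that of \cite{ANR}. This two-stage computation of closures was later studied under the name \emph{binary-direct} in \cite{ANi}. The saving is in the lemma.

In \cite[Lemmas 3--6]{ANR}, one observes that $\ll$ is a quasi-order on $2^S$, forms the poset of its equivalence classes, and proves that every class has a unique smallest member. One then chooses a minimal class of covers and verifies that its smallest member is a minimal cover. Lemma \ref{light} replaces all of these steps, and does not even use the transitivity of $\ll$.

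Later papers work with order ideals of $S$, ordered by inclusion of closures. See the description of the $D$-basis in \cite{ANV}, and the minimal order generators in \cite{A}. This language also yields a short proof. One chooses a minimal order ideal with $b$ in its closure and passes to its maximal elements. It then remains to check that these generate the ideal and lie in every other set that generates it. Our gain over this route is more modest: the order on $S$, the passage from an ideal to an antichain, and the two checks are replaced by one exchange and a numerical inequality.

Finally, J.~Baixeries and A.~Napoli \cite{BN} derive the two-stage computation from the directness of the canonical direct unit basis. They use the fact that every non-binary implication omitted from $\Sigma_D$ is refined by one that is retained. This is the existence statement that Lemma \ref{light} proves.

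\section{The $E$-basis of a system without $D$-cycles}\label{EB}

Write $bDy$ if $y$ belongs to a minimal cover of $b$; note that $bDb$ never holds. The system is \emph{without $D$-cycles} if the directed graph of this relation has no cycles. Let $M^*(b)$ consist of those minimal covers of $b$ whose closures are minimal under inclusion among the closures of all minimal covers of $b$.

\begin{df}
The set $\Sigma_E$ consists of the binary part of $\Sigma_D$ together with all $A\rto b$ such that $A\in M^*(b)$.
\end{df}

As in \cite{ANR}, we sort the premises by rank and argue by induction. There the ranks are supplied by \cite[Theorem 2.51]{FJN}; we read them off the graph of $D$.

\begin{thm}[{\cite[Theorem 25]{ANR}}]
For a finite reduced closure system without $D$-cycles, both $\Sigma_E$ and its aggregated form can be ordered so as to be ordered direct bases.
\end{thm}

\begin{proof}
Let $r(b)$ be the greatest $m\geq 0$ for which there is a path $b\,D\,y_1\,D\cdots D\,y_m$. Then $bDy$ implies $r(y)<r(b)$. Put $r(A)=\max_{a\in A}r(a)$, with $r(\emptyset)=-1$. In either form of $\Sigma_E$, list first the implications with one-element premises, and then the others by nondecreasing value of $r$ on their premises. For $k\geq 0$, let $\Sigma_k$ be the initial segment made of the first group and those later implications whose premises $A$ satisfy $r(A)<k$.

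Fix $X\subseteq S$. We show by induction on $r(b)$ that each $b\in\phi(X)$ is in the current set once $\Sigma_{r(b)}$ has been read. This is clear if $b\in\phi(x)$ for some $x\in X$. Otherwise Lemma \ref{light} gives a minimal cover $Y\subseteq\phi(X)$ of $b$, so there is $A\in M^*(b)$ with $\phi(A)\subseteq\phi(Y)\subseteq\phi(X)$. Every $a\in A$ satisfies $bDa$, whence $r(A)<r(b)$. By induction, the current set contains $A$ once $\Sigma_{r(A)}$ has been read. The implication with premise $A$ and with $b$ in its conclusion lies in $\Sigma_{r(b)}\setminus\Sigma_{r(A)}$, so it adds $b$ in time.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} K.~Adaricheva, \emph{Optimum basis of finite convex geometry}, arXiv:1205.3236.

\bibitem{AN17} K.~Adaricheva and J.~B.~Nation, \emph{Discovery of the $D$-basis in binary tables based on hypergraph dualization}, Theoret. Comput. Sci. \textbf{658} (2017), 307--315; arXiv:1504.02875.

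\bibitem{ANR} K.~Adaricheva, J.~B.~Nation and R.~Rand, \emph{Ordered direct implicational basis of a finite closure system}, Discrete Appl. Math. \textbf{161} (2013), 707--723; arXiv:1110.5805.

\bibitem{ANi} K.~Adaricheva and T.~Ninesling, \emph{Direct and binary direct bases for one-set updates of a closure system}, arXiv:1810.08684.

\bibitem{ANV} K.~Adaricheva, L.~Nourine and S.~Vilmin, \emph{Computing the $D$-base and $D$-relation in finite closure systems}, arXiv:2404.07037.

\bibitem{BN} J.~Baixeries and A.~Napoli, \emph{A minimal base or a direct base? That is the question!}, arXiv:2404.12229.

\bibitem{BM} K.~Bertet and B.~Monjardet, \emph{The multiple facets of the canonical direct unit implicational basis}, Theoret. Comput. Sci. \textbf{411} (2010), 2155--2166.

\bibitem{DM} N.~Dershowitz and Z.~Manna, \emph{Proving termination with multiset orderings}, Comm. ACM \textbf{22} (1979), 465--476.

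\bibitem{FJN} R.~Freese, J.~Je\v{z}ek and J.~B.~Nation, \emph{Free Lattices}, Mathematical Surveys and Monographs \textbf{42}, Amer. Math. Soc., Providence, 1995.

\end{thebibliography}

\end{document}
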